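\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Simple and Efficient Circle Graph Recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circle graph records which pairs of chords of a circle cross. Gioan, Paul, Tedder and Corneil showed that these graphs can be recognized in time $O((n+m)\alpha(n+m))$, where $\alpha$ is the inverse Ackermann function. We give a short, self-contained proof of their theorem. By recursing on the slices of a Lexicographic Breadth-First Search, we reduce the problem to inserting a vertex whose non-neighbours are connected and dominate its neighbours. Such an insertion is governed by a two-colouring of the leaves of a tree. The proof needs neither an algorithm for split decomposition nor its structure theory.
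\end{abstract}

%======================================================================
\section{Introduction}

A finite set of chords of a circle, with distinct endpoints, is called a \emph{chord diagram}. Its \emph{circle graph} has a vertex for each chord and an edge for each crossing pair. These graphs go back to Even and Itai~\cite{ET71}. Polynomial recognition algorithms were found by Naji~\cite{Naj85}, Bouchet~\cite{Bou87}, and Gabor, Supowit and Hsu~\cite{GSH89}, and Spinrad~\cite{Spi94} brought the running time down to $O(n^2)$.

Gioan, Paul, Tedder and Corneil~\cite{GPTC} obtained the bound $O((n+m)\alpha(n+m))$ for graphs with $n$ vertices and $m$ edges. They insert the vertices in the order of a Lexicographic Breadth-First Search (LBFS), and maintain the split decomposition together with a diagram of each prime component. Much of their proof lies in a companion paper~\cite{GPTCsplit}, which supplies a seven-case description of an insertion, a criterion for primality, the implementation and its amortized analysis. They also use Cunningham's decomposition theorem~\cite{Cun82}, the uniqueness of the diagram of a prime circle graph~\cite{Bou87}, and Courcelle's description of how splits appear in a diagram~\cite{Cou08}. Recently, Paul and Rutter~\cite{PR26} made this incremental algorithm linear by replacing its union-find structure with PC-trees.

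This paper proves the theorem of~\cite{GPTC} taking for granted only the running times of LBFS and of union-find. The simplification comes from a change in the order of work. We insert a whole slice of the LBFS as a single vertex $x$, treat the inside of the slice recursively, and then substitute the result for $x$. Apart from a trivial first step, the non-neighbours of $x$ are then connected and dominate its neighbours (Section~\ref{sec:lbfs-prop}). Colour the neighbours black and the non-neighbours white. The chord $x$ must surround a maximal block of black endpoints, and the part of the decomposition tree that changes is just the intersection of the subtrees spanned by the two colours (Section~\ref{sec:consec}). It is found without consulting any graph label, and two cases remain in place of seven. A short count (Section~\ref{sec:tree-prop}) lets the invariant of the algorithm stand in for the three structure theorems above. Section~\ref{sec:algo} gives the algorithm and Section~\ref{sec:impl} its running time.

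Several ingredients are borrowed. From~\cite{GPTC} we keep the use of LBFS, the tree of splits carrying diagrams, the joining of diagrams along a path, and the linked representation of a diagram. Recursion on slices has been used for modular decomposition~\cite{CHPT} and transitive orientation~\cite{Ted15}. Lemma~\ref{lem:lbfs} is a form of the separator property of LBFS studied by Berry and Bordat~\cite{BB98}. Our tree update and its amortization are modelled on those of PC-trees~\cite{SH99,HM03}, whose relevance to circle graphs was shown in~\cite{PR26}. The term \emph{share} is taken from the literature on chord diagrams in knot theory~\cite{CL07}.

%======================================================================
\section{Preliminaries}

\subsection{Basic Definitions and Terminology}

Graphs are simple and undirected. Diagrams of different components can be placed side by side, so we assume that the input graph $G$ is connected and has at least two vertices. Unless stated otherwise, the same holds for any graph called $H$. We write $\bar X$ for the complement of a vertex set $X$. Cliques and stars have at least three vertices. The \emph{join} of two disjoint graphs at vertices $p$ and $q$, one in each, is obtained by making $N(p)$ completely adjacent to $N(q)$ and deleting $p$ and $q$.

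In a tree $T$, a \emph{node} is a vertex that is not a leaf. Removing a tree-edge divides the leaves into its two \emph{sides}. If $C$ is a subtree consisting of nodes, possibly a single node, then each component of $T-C$ contains a set of leaves of $T$, called a \emph{branch} of $C$. Given a tree-edge $g=uv$, we also write $g$ for the branch of $u$ beyond $g$ and for the branch of $v$ beyond $g$.

Let $Z$ be a non-empty proper subset of the leaves. The \emph{core} of $Z$ is the intersection of the smallest subtree containing $Z$ with the smallest subtree containing $\bar Z$. The following is immediate.

\begin{remark}\label{rem:core}
A tree-edge is in the core if and only if each of its sides meets both $Z$ and $\bar Z$. A node is in the core if and only if at least two of its branches meet $Z$ and at least two meet $\bar Z$. If the core is empty, then $Z$ is a side. Otherwise the core is a subtree of nodes, and its branches are the maximal sides contained in $Z$ or in $\bar Z$.
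\end{remark}

\subsection{Split-Trees}

The \emph{frontier} of a non-empty set $X\subsetneq V(H)$ consists of the vertices of $X$ with a neighbour in $\bar X$. We call $X$ a \emph{split} if its frontier is completely adjacent to that of $\bar X$. Singletons are allowed. In this paper, a \emph{split-tree} of $H$ is any tree with leaf set $V(H)$ whose nodes have degree at least three and whose sides are splits.

Let $C$ be a subtree of nodes of a split-tree. Choose a frontier vertex in each branch of $C$ as its \emph{representative}. The representatives induce the \emph{quotient} $H/C$, whose vertices we identify with the branches. Two branches are adjacent in $H/C$ exactly when some edge of $H$ joins them, so $H/C$ is connected and does not depend on the choices. A node $u$ is \emph{degenerate} if $H/u$ is a clique or a star, and \emph{rigid} otherwise. A rigid node has degree at least four.

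Two operations turn a split-tree into another one. We may \emph{contract} a tree-edge $g$ between nodes $u$ and $v$; the new quotient is the join of $H/u$ and $H/v$ at $g$. We may also \emph{group} two or more branches of a degenerate node $u$, provided at least two others remain, by moving them to a new node adjacent to $u$. The new side is a split because every non-empty proper vertex set of a clique or a star is one. Both resulting nodes are degenerate.

\subsection{Lexicographic Breadth-First Search}

LBFS keeps the unvisited vertices in a list of classes, initially a single class. At each step it visits a vertex $y$ of the first class and removes it. It then replaces each class by the neighbours of $y$ in it, followed by the non-neighbours, and discards empty classes. This takes $O(n+m)$ time in all~\cite{RTL76,HMPV00}. We write $y<z$ if $y$ is visited before $z$. Since $G$ is connected, each vertex but the first has an earlier neighbour.

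The \emph{slice} $S(y)$ is the first class just before $y$ is removed from it. Its vertices have the same neighbours before $y$. As classes are only ever refined, $S(y)$ is an interval of the ordering that begins with $y$ and contains the slices of all its members. Thus $S(y)\setminus\{y\}$ is partitioned into consecutive slices $S(x_1),\dots,S(x_t)$. We call $x_1,\dots,x_t$ the \emph{children} of $y$. Each vertex but the first is a child of exactly one vertex. Recording the size of each slice during the search lets us list all children in $O(n)$ time.

\subsection{Circle Graphs}

A \emph{diagram} of $H$ is a circular word $D$ in which each vertex occurs twice, and two vertices alternate if and only if they are adjacent. Diagrams are taken up to rotation and reflection. A \emph{factor} is a sequence of consecutive positions, read in either direction, and a \emph{gap} is the space between two consecutive positions. Erasing the letters outside $X$ leaves a diagram $D[X]$ of the induced subgraph $H[X]$.

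\begin{remark}\label{rem:join}
If $pUpV$ and $qYqY'$ are diagrams of two graphs, then their \emph{circle-join} $UYVY'$ is a diagram of the join at $p$ and $q$. By first rotating or reflecting the two diagrams, we can put any of the four ends of $U,V$ next to any of the four ends of $Y,Y'$. This one choice determines the result.
\end{remark}

In particular, from diagrams of the quotients at all nodes of a split-tree of $H$, we get a diagram of $H$ by contracting the tree.

A \emph{run} of a non-empty set $X\subsetneq V(H)$ in $D$ is a maximal factor with all its letters in $X$. Since $H$ is connected, $X$ has at least two runs. If it has exactly two, then $X$ is a \emph{share} of $D$, and so is $\bar X$. Each frontier vertex of a share occurs once in each run. A share is \emph{trivial} if $X$ or $\bar X$ is a singleton.

Suppose that all sides of a split-tree are shares of $D$, and let $C$ be a subtree of nodes. Restricting $D$ to representatives gives a diagram $D/C$ of $H/C$. Equivalently, $D/C$ is obtained by shrinking each run of each branch of $C$ to one letter. Hence a set of branches is a share of $D/C$ if and only if its union is a share of $D$.

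\begin{remark}\label{rem:deg}
The diagrams of a clique have the form $cYcY$. Those of a star with centre $c$ have the form $cYcY^r$, where $Y^r$ is $Y$ reversed. In both cases the diagram is a closed walk that uses each edge of the cycle $cY$ twice. The walk never turns back for a clique, and turns back exactly at $c$ for a star. So the letters of a factor without repetitions form a path of this cycle, and they form a share unless they include every letter.
\end{remark}

%======================================================================
\section{Peripheral Sets and Faithful Split-Trees}

The first definition describes the neighbourhoods that we insert. The second is the invariant of the algorithm.

\begin{definition}
A non-empty set $A\subsetneq V(H)$ is \emph{peripheral} if $H[\bar A]$ is connected and every vertex of $A$ has a neighbour in $\bar A$. Vertices and subsets of $A$ are then called \emph{black}, and those of $\bar A$ are called \emph{white}.
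\end{definition}

Note that every vertex of a black set belongs to the frontier of that set.

\begin{definition}
A split-tree of a circle graph $H$ is \emph{faithful} if:
\begin{enumerate}
\item[(F1)] every side is a share of every diagram of $H$;
\item[(F2)] for each rigid node $u$, the diagram $D_u=D/u$ is the same for all diagrams $D$ of $H$, and it has only trivial shares.
\end{enumerate}
\end{definition}

\subsection{LBFS Property}\label{sec:lbfs-prop}

Fix an LBFS of $G$. If $s$ is the first vertex, let $G_s=G$. Otherwise let $G_s$ be $G[S(s)]$ together with a new vertex $q_s$ adjacent to all of $S(s)$. Any earlier neighbour of $s$ can play the role of $q_s$, so $G_s$ is isomorphic to an induced subgraph of $G$.

\begin{lemma}\label{lem:lbfs}
Let $x$ be a child of $s$. Let $H$ be the subgraph of $G_s$ induced by $q_s$, if it exists, and the vertices $y$ with $s\le y<x$. Then all vertices of $S(x)$ have the same neighbourhood $A$ in $H$. If $x$ is adjacent to $s$, then $V(H)=A\subseteq\{s,q_s\}$. Otherwise $H$ is connected and $A$ is peripheral.
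\end{lemma}

\begin{proof}
The first claim holds because $S(x)$ is a slice. Let $s<y<x$. Then $S(y)$ lies in the slice of an earlier child, so $x\notin S(y)$. Thus $x$ and $y$ were in one class just before $s$ was visited, and were separated before $y$ was visited. The vertex $d$ that separated them satisfies
\[
s\le d<y,\qquad d\in N(y)\setminus N(x).
\]
If $x$ is adjacent to $s$, then there is no such $y$, since the least one would have $d=s$. Otherwise $s\in\bar A$, and every such $y$ has an earlier neighbour in $\bar A$. So $H[\bar A]$ is connected and every vertex of $A$ has a neighbour in it; for $q_s$ this neighbour is $s$. Finally, $A$ contains $q_s$ or an earlier neighbour of $x$, so it is not empty.
\end{proof}

\subsection{Split-Tree Property}\label{sec:tree-prop}

A faithful split-tree displays every share. The proof is the familiar count for crossing minimum cuts.

\begin{lemma}\label{lem:share}
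Let $T$ be a faithful split-tree of $H$, and let $Z$ be a share of some diagram $D$ of $H$. Then the core of $Z$ is empty or is a single degenerate node.
\end{lemma}

\begin{proof}
For disjoint sets $P$ and $Q$, let $e(P,Q)$ count the gaps of $D$ between a letter of $P$ and a letter of $Q$, and put $e(P)=e(P,\bar P)$. For $\emptyset\ne P\ne V(H)$ we have $e(P)\ge4$, with equality exactly for shares.

Suppose that the core contains a tree-edge, and let $X$ be one of its sides. The sets $Z\cap X$, $Z\setminus X$, $\bar Z\cap X$ and $\bar Z\setminus X$ are non-empty, so
\[
2\,e(Z\cap X,Z\setminus X)=e(Z\cap X)+e(Z\setminus X)-e(Z)\ge4,
\]
and likewise for $\bar Z$. Since $e(X)=4$, it follows that
$e(Z\cap X,Z\setminus X)=e(\bar Z\cap X,\bar Z\setminus X)=2$.
As $e(Z\cap X)>2$, some run of $Z$ has an end in $X$. Similarly, some run of $\bar Z$ has an end in $\bar X$. By Remark~\ref{rem:join}, we can reassemble the four runs into a diagram of $H$ in which these two ends meet. In that diagram $e(X)\ge5$, contradicting (F1).

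So the core is empty or is a single node $u$. In the second case $Z$ gives a non-trivial share of $D/u$, and $u$ is degenerate by (F2).
\end{proof}

\subsection{Consecutiveness Property}\label{sec:consec}

Throughout this subsection $A$ is peripheral in $H$, and $H+x$ is obtained by adding a vertex $x$ with neighbourhood $A$. A run of $A$ is \emph{full} if it contains every black letter.

\begin{lemma}\label{lem:run}
Let $D$ be a diagram of $H$. No run of $A$ repeats a letter. The diagrams of $H+x$ that extend $D$ are obtained by replacing a full run $R$ with $xRx$. There are at most two full runs, and if there are two, then $A$ is a share.
\end{lemma}

\begin{proof}
A letter occurring twice in one run of $A$ would have no white neighbour. In a diagram of $H+x$, the white chords do not cross $x$ and induce a connected graph, so they all lie on one side of $x$. The other side consists of one occurrence of each black letter. This factor is a whole run, because runs have no repetitions. Conversely, a chord around a full run crosses exactly $A$. Finally, two full runs use up all black occurrences.
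\end{proof}

Suppose that the core of $A$ in a split-tree is a path $u_1,\dots,u_k$, with tree-edges $g_i=u_iu_{i+1}$. Let $g_0$ and $g_k$ be the empty word. In a diagram of $H/u_i$, a \emph{passage} is a factor
\[
g_{i-1}\,B_i\,g_i ,
\]
where $B_i$ lists each black branch of $u_i$ once, in any order. By Remark~\ref{rem:core}, the letters of a passage are exactly the non-white branches of $u_i$, and there are at least two of them.

\begin{lemma}\label{lem:path}
Let $D$ be a diagram of $H$ with a full run $R$, and let $T$ be a split-tree of $H$ whose sides are shares of $D$. If the core of $A$ is not empty, then it is a path $u_1,\dots,u_k$, and $R$ shrinks to a passage in each $D/u_i$. If $u_i$ is degenerate, then the union of its black branches is empty or a share of $D$, and the same holds for its white branches.
\end{lemma}

\begin{proof}
Let $g$ be a tree-edge of the core, with sides $X$ and $\bar X$. Both contain white vertices, so some edge of $H[\bar A]$ joins them. Hence each of the four runs of $X$ and $\bar X$ contains a white letter, and none of them lies inside $R$. But $R$ has letters from both sides. So $R$ consists of a final part of one of these runs followed by an initial part of the next. In particular, $g$ lies on the path of $T$ between the first and last letters of $R$. The core is therefore a path. Read $R$ in the direction that goes from $u_1$ to $u_k$.

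We have just seen that the letters of $R$ in the branch $g_{i-1}$ of $u_i$ come first and lie in one run of that branch. Likewise those in $g_i$ come last. Each of the two runs of a black branch contains all letters of the branch, and lies inside $R$ or is disjoint from it. So exactly one of them lies in $R$, and $R$ shrinks to a passage.

For the last claim, apply Remark~\ref{rem:deg} to $B_i$ and to the whole passage, whose complement is the set of white branches.
\end{proof}

\begin{lemma}\label{lem:unique}
Suppose that the core of $A$ is a path, and let $u=u_i$ be one of its nodes.
\begin{enumerate}
\item If $u$ is rigid, then a diagram of $H/u$ with only trivial shares has at most one passage.
\item If $u$ is degenerate, with at most one black and at most one white branch, then there is at most one pair consisting of a diagram of $H/u$ and a passage in it.
\end{enumerate}
In the first item passages are compared as sets of positions; in the second, pairs are compared up to rotation and reflection.
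\end{lemma}

\begin{proof}
(1) Suppose that $u$ has at most one black branch. Then all passages spell the same word, say $ab\cdots$. Two passages would give two gaps between $a$ and $b$, making $\{a,b\}$ a share. It would be non-trivial, since $u$ has degree at least four.

Now suppose that $u$ has at least two black branches. They form a peripheral set in $H/u$, and there are at least two other branches. By Lemma~\ref{lem:run}, $B_i$ is a full run of this set, and it is the only one, as a second would give a non-trivial share. The two letters flanking $B_i$ are different, since every non-black branch has a non-black neighbour. This fixes the positions of $g_{i-1}$ and $g_i$.

(2) The passage spells a prescribed word that misses at most one letter. So it determines the cycle of Remark~\ref{rem:deg}, and its first step determines the walk on that cycle.
\end{proof}

%======================================================================
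\section{Circle Graph Recognition Algorithm}\label{sec:algo}

The algorithm uses two operations on faithful split-trees. Each rigid node $u$ is stored with its diagram $D_u$.

\subsection{Inserting a Vertex}

Given a faithful split-tree $T$ of $H$ and a new vertex $x$ whose neighbourhood $A$ is peripheral, \emph{insertion} proceeds as follows.

\begin{enumerate}
\item Find the core $C$ of $A$. Reject unless $C$ is empty or a path $u_1,\dots,u_k$.
\item If $C$ is a single degenerate node, group its black branches. In this case, and also if $C$ is empty, $A$ is now a side of a tree-edge. Subdivide that tree-edge, attach the leaf $x$ to the new node, and stop. The new node is a star with centre $A$.
\item Otherwise, at each degenerate node of $C$, group the black branches if there are at least two, and then do the same for the white ones. The core is still $C$. For each $i$, find a passage in $D_{u_i}$ if $u_i$ is rigid, and in some diagram of $H/u_i$ if $u_i$ is degenerate. Reject if there is none.
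\item For $i=1,\dots,k-1$, contract $g_i$ and perform the circle-join that turns the factors $B_1\cdots B_i\,g_i$ and $g_i\,B_{i+1}g_{i+1}$ into $B_1\cdots B_{i+1}g_{i+1}$. Attach the leaf $x$ to the resulting node $u$. Replace $B_1\cdots B_k$ with $xB_1\cdots B_kx$, and store the resulting diagram $E$ at $u$.
\end{enumerate}

For example, let $H$ be the path $abcd$ and $A=\{a,d\}$. The core consists of two stars, with diagrams $\underline{ag}\,bgab$ and $\underline{gd}\,cdgc$. Their circle-join is $ab\,\underline{ad}\,cdbc$, and $E=abxadxcdbc$ is a diagram of the $5$-cycle.

\begin{proposition}\label{prop:insert}
Insertion returns a faithful split-tree of $H+x$ if $H+x$ is a circle graph, and rejects otherwise.
\end{proposition}

\begin{proof}
Let $T^\circ$ be $T$ after the groupings. Suppose that $H+x$ has a diagram $D'$. By Lemma~\ref{lem:run}, $x$ surrounds a full run $R$ of $D=D'[V(H)]$. By Lemma~\ref{lem:path} applied to $T$, step~1 does not reject and all sides of $T^\circ$ are shares of $D$. By the same lemma applied to $T^\circ$, step~3 does not reject.

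Conversely, suppose that a tree $T'$ is returned. Every tree-edge of $T'$ not incident to $x$ has a side that is a black or white side of $T^\circ$. This side remains a split in $H+x$, because $x$ is adjacent to none of a white side, and to exactly the frontier of a black side. So $T'$ is a split-tree of $H+x$. The quotient at the neighbour of $x$ is a star or has the diagram $E$, and the other quotients are as in $T^\circ$. Hence $H+x$ is a circle graph.

To prove that $T'$ is faithful, take any $D'$, with $D$ and $R$ as above. Each occurrence of $x$ lies between a black and a white letter, so it cuts no run of a black or white side. This gives (F1). The old rigid nodes of $T'$ keep their representatives, and so they keep (F2). It remains to consider the node $u$ of step~4.

By Lemmas~\ref{lem:path} and~\ref{lem:unique}, the diagrams and passages found in step~3 are the $D/u_i$ and the images of $R$ in them. The diagram $D/C$ arises from the $D/u_i$ by circle-joins that concatenate these images. By Remark~\ref{rem:join}, these are the circle-joins of step~4. Thus $D'/u=E$.

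Suppose that $E$ has a non-trivial share. Taking the complement if necessary, we get a share $Z\subsetneq V(H)$ of $D'$ that is a union of at least two branches of $u$. It is also a share of $D$, with the same runs. We claim that $Z$ is black or white. If $Z$ has a black vertex, then one of its runs meets $R$, and lies inside $R$ because it avoids $x$. So the frontier of $Z$ in $H$ is black. If $Z$ also had a white vertex, then the connected set $\bar A$ would lie in $Z$ and have no neighbour in $V(H)\setminus Z$. This is impossible since $A$ is peripheral, and the claim follows.

By Lemma~\ref{lem:share}, $Z$ is a side of $T$ or a union of branches of a degenerate node $v$ of $T$. If $Z$ is a side, then it lies in one branch of $C$, by Remark~\ref{rem:core}. The same holds if $v\notin C$, since the branch of $v$ towards $C$ has both colours and so is not part of $Z$. If $v\in C$, then the branches forming $Z$ were put in one group in step~3. In every case $Z$ lies in a single branch of $u$, a contradiction.

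So $E$ has only trivial shares. Since $u$ has at least two black and two white branches, Remark~\ref{rem:deg} shows that $u$ is rigid, and (F2) holds with $D_u=E$.
\end{proof}

\subsection{Substituting a Slice}

Let $T'$ be a faithful split-tree of $H+x$. We assume either that $T'$ was returned by an insertion, or that $H+x$ is a triangle and $T'$ is the tree with three leaves. Let $T''$ be a faithful split-tree of a graph $K$ on $S\cup\{q\}$, where $q$ is adjacent to all of $S$. Let $J$ be the join of $H+x$ and $K$ at $x$ and $q$. Thus each vertex of $S$ has the same neighbourhood $A$ in $H$ as $x$ had.

\emph{Substitution} deletes the leaves $x$ and $q$ and fuses their tree-edges into one tree-edge $f$. If the ends of $f$ are two cliques or two stars, it then contracts $f$. The contracted node is again a clique or a star; in the second case this is because $q$ is the centre of its star and $x$ is not.

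\begin{proposition}\label{prop:subst}
Substitution returns a faithful split-tree of $J$.
\end{proposition}

\begin{proof}
The graph $J$ is a circle graph by Remark~\ref{rem:join}. Before $f$ is contracted, the tree is a split-tree of $J$ with the same quotients as $T'$ and $T''$. Let $D$ be any diagram of $J$, and fix $a\in A$. Then $D[S\cup\{a\}]$ is a diagram of $K$, with $a$ in place of $q$. For each $v\in S$, $D[V(H)\cup\{v\}]$ is a diagram of $H+x$. The representatives at a rigid node can be chosen within one of these restrictions, so (F2) will follow from (F1).

Each $v\in S$ occupies a pair of gaps of $D[V(H)]$. At most two pairs are possible, and they are disjoint. They are the pairs flanking the full runs (Lemma~\ref{lem:run}) or, if $H+x$ is a triangle, the two pairs of opposite gaps. Partition $S$ accordingly into $S_1\ne\emptyset$ and $S_2$. Each non-empty part is a share of both $D$ and $D[S\cup\{a\}]$, with the same runs. We check (F1) for the three kinds of tree-edge.

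\emph{A side $X\subsetneq V(H)$ of $T'$.} It has two runs in each $D[V(H)\cup\{v\}]$. So it has two runs in $D[V(H)]$, and no $v\in S$ cuts them. Hence it is a share of $D$.

\emph{A side $X\subsetneq S$ of $T''$.} Suppose that $X$ meets both parts. It fails to contain one of them, say $S_j$, and then its tree-edge is in the core of $S_j$, contrary to Lemma~\ref{lem:share}. So $X$ lies in one part. It therefore has the same runs in $D$ as in $D[S\cup\{a\}]$, where it is a share.

\emph{The side $S$ of $f$.} It is a share if $S_2$ is empty. We show that otherwise $f$ was contracted. Let $w$ be the neighbour of $q$ in $T''$. By the previous paragraph, $S_1$ and $S_2$ are unions of branches of $w$. So $w$ has degree three or lies in the core of $S_1$ or of $S_2$. In either case it is degenerate, by Lemma~\ref{lem:share}. If $H+x$ is a triangle, then $S_1$ is completely adjacent to $S_2$, and both ends of $f$ are cliques. Otherwise $S_1$ and $S_2$ surround two disjoint full runs, so no edge joins them and $w$ is a star. Moreover $A$ is a share of $D[V(H)]$, so by Lemma~\ref{lem:share} the insertion of $x$ stopped at step~2. Thus both ends of $f$ are stars.
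\end{proof}

\subsection{The Recursive Algorithm}

The procedure $\textsc{Build}(s)$ computes a tree for $G_s$. Any rejection ends the whole algorithm.

\begin{enumerate}
\item If $s$ is not the first vertex, start with the single tree-edge $sq_s$. If $s$ is the first vertex, let $x$ be its first child, and start with $\textsc{Build}(x)$ with $q_x$ renamed $s$.
\item For each remaining child $x$ of $s$, in order:
\begin{enumerate}
\item if $x$ is adjacent to $s$, form the tree of the triangle $s,q_s,x$; otherwise insert $x$;
\item substitute $\textsc{Build}(x)$ for $x$.
\end{enumerate}
\end{enumerate}

\begin{theorem}\label{th:correct}
$\textsc{Build}(s)$ returns a faithful split-tree of $G_s$ if $G_s$ is a circle graph, and rejects otherwise.
\end{theorem}

\begin{proof}
Use induction on $|S(s)|$. When step~2 reaches $x$, the current tree is a faithful split-tree of the graph $H$ of Lemma~\ref{lem:lbfs}. Indeed, this holds after step~1. By that lemma, either $H+x$ is the triangle $s,q_s,x$ or the neighbourhood of $x$ is peripheral; and adding $S(x)$ to $H$ amounts to joining $H+x$ with $G_x$. So Propositions~\ref{prop:insert} and~\ref{prop:subst} carry the property to the next child, and finally to $G_s$. A rejection means that some $H+x$ or $G_x$ is not a circle graph, and both are isomorphic to induced subgraphs of $G_s$.
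\end{proof}

%======================================================================
\section{Data-structure, Implementation and Running Time}\label{sec:impl}

\subsection{The Data-Structure}

The tree of $\textsc{Build}(s)$ is rooted at $q_s$, or at $s$ if $s$ is the first vertex. Substitution respects these roots. A tree-edge is stored as two \emph{markers}, one at each end, pointing to each other. A node stores a doubly linked list of its markers, its degree, its marker towards the root, and its type, with the centre of a star or the diagram of a rigid node.

The node of a marker is obtained by union-find. A contraction is one union, and a marker that moves to another node receives a fresh element. By a \emph{step} we mean a constant-time operation or a union-find operation. Any $N$ steps take $O(N\alpha(N))$ time~\cite{Tar75}.

Diagrams are stored as in~\cite{GPTC}, without a direction, so reflection costs nothing. Each occurrence of a letter is a cell with two ports, each linked to a port of a neighbouring cell. A marker and its two cells point to one another. The ports of a cell are numbered $0$ and $1$ in such a way that, for each letter $p$, writing the diagram as $pUpV$, the two ports of $p$ facing $U$ have the same number. Given one end of $U$, we can then identify its other end and the two ends of $V$ in constant time. So a prescribed circle-join amounts to resetting four links, and the numbering stays valid for the remaining letters. Placing a new letter around a factor with known ends also takes constant time.

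\subsection{Implementation of an Insertion}

A substitution takes $O(1)$ steps. For an insertion we have the following bound.

\begin{lemma}\label{lem:cost}
An insertion takes $O(|A|+k)$ steps, where $k$ is the number of nodes of the core $C$.
\end{lemma}

\begin{proof}
\emph{Finding the core.} Call a marker black if it leads to a black side. Start with the markers opposite the leaves of $A$. Whenever all markers of a node but one are known to be black, declare the marker opposite the remaining one black. Nodes have degree at least three, so this finds the maximal black sides in $O(|A|)$ steps. If there is only one, then $C$ is empty. Otherwise they are the black branches of $C$. Every node of $C$ with at most one neighbour in $C$ has a black branch, so $C$ is the smallest subtree containing the nodes where these sides are attached.

Mark those nodes and put a token on each. In successive rounds, move each token one tree-edge towards the root and mark the vertex it reaches. A token that reaches an already marked vertex is removed, and a token at the root waits. Stop when one token is left. At most one token leaves $C$, and all others are gone after $k$ rounds. So in $O(k)$ steps we have marked $C$ and a path of at most $k$ vertices above it. To remove that path, descend from its top to the first node that was marked initially or has two marked neighbours below it.

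\emph{Grouping.} Let a node of the path $C$ have $b$ black branches. To group them, move their markers to a new node. To group the white branches, leave them in the old record and move the at most three other markers to a new one. This takes $O(b+1)$ steps.

\emph{Finding passages.} A degenerate node of $C$ now has degree at most four, so we try all its diagrams. At a rigid node with $k\ge2$, a passage has a known letter $g_{i-1}$ or $g_i$ at one end. We scan from both occurrences of that letter in both directions. If $k=1$, we scan the runs of black letters containing the two occurrences of any one black letter. Each scan needs at most $b+2$ cells.

The numbers $b$ add up to at most $|A|$, and the contractions and circle-joins take $O(k)$ steps. Temporary marks are erased within the same bound.
\end{proof}

\subsection{The Running Time}

\begin{theorem}
Given a graph with $n$ vertices and $m$ edges, one can decide in time $O((n+m)\alpha(n+m))$ whether it is a circle graph, and construct a chord diagram if it is.
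\end{theorem}

\begin{proof}
Run LBFS and call $\textsc{Build}$ on the first vertex. The answer is correct by Theorem~\ref{th:correct}. Each vertex $x$ is handled at most once as a child. Its set $A$ is read from its adjacency list and has at most $\deg(x)+1$ elements. By Lemma~\ref{lem:cost}, the number of steps is $O(n+m)$ plus a constant times the sum of the core sizes $k$.

Give weight $1$ to a rigid node and weight $d-2\ge1$ to a degenerate node of degree $d$, and consider the total weight of all current trees. Grouping and substitution do not change it. Forming a triangle adds $1$, as does an insertion that stops at step~2, where $k\le1$. Step~4 replaces $k$ nodes with one node of weight $1$. So handling a child changes the total by at most $2-k$, where $k=0$ if there is no insertion. The total starts at zero and is never negative. Hence the core sizes of the successful insertions sum to at most $2n$. A rejected insertion happens at most once and has $k\le n$.

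If the graph is accepted, choose any diagram for each degenerate node and contract the tree by circle-joins. This gives a diagram of $G$ in $O(n)$ further steps. Altogether there are $O(n+m)$ steps.
\end{proof}

%======================================================================
\section{Concluding Remarks}

The search is used only through Lemma~\ref{lem:lbfs}: every connected graph can be assembled from edges and triangles by adding vertices with peripheral neighbourhoods and by substituting for the vertex just added. For such neighbourhoods, the colours of the leaves alone determine which part of the tree is contracted, and the diagrams are consulted only to find passages.

The factor $\alpha(n+m)$ has a single source, the lookup of the node that owns a marker. Paul and Rutter~\cite{PR26} have shown that union-find can be avoided in circle graph recognition. We have kept it for the brevity of Section~\ref{sec:impl}, so the bound proved here is that of~\cite{GPTC} and not their linear one.

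\end{document}
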